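\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\re}{\operatorname{Re}}

\title{Tropical Dirac Operators on Filtered Geometries\\ and Their Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the tropical Dirac operator of Albrychiewicz, Franco Valiente and Hong on curved manifolds of any dimension, where the directions that survive the limit form a bracket generating distribution of rank $p$ and corank $q$. We classify all square roots of the tropical Laplacian, up to horizontal lower order terms. We find that each collapsed direction requires its own Grassmann variable, so that the smallest root has $2^{\lfloor p/2\rfloor+q}$ components. On a closed manifold, we prove that these roots have discrete spectrum, which is a limit of spectra of elliptic Dirac type operators. We compute their index for distributions of any step, and find that it contains the Euler class of the collapsed directions. We then remove this factor with a second, chiral limit, which acts on the ordinary spinor bundle. For every two-step, co-oriented distribution of even corank, the chiral limit of a twisted Dirac operator is hypoelliptic and retains the full Atiyah-Singer index.
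\end{abstract}

\section{Introduction}

In \cite{AFH}, Albrychiewicz, Franco Valiente and Hong applied the Maslov dequantization of \cite{trsm} to the Laplacian of flat 3-dimensional space and took a square root of the result. This gave a tropical Dirac operator, a degenerate Clifford algebra and a Lichnerowicz identity for abelian gauge fields. Their motivation was to obtain tropical index theorems. They left open the extension to curved spaces and to bracket generating distributions, for which the limiting Laplacian is hypoelliptic. Non-integrable distributions also arise in higher dimensional tropical sigma models \cite{nil}.

Parts of this problem have been addressed. On a fibration, an operator with a degenerate Clifford symbol is provided by Bismut's superconnection \cite{Bismut}. On a Carnot manifold, Dirac operators built from the horizontal directions alone are not hypoelliptic \cite{Hasselmann,KU}. The work closest to ours is that of Sanchez and Franco Valiente \cite{SFV}, who extend Bismut's construction to non-integrable distributions. They show that its finite part is hypoelliptic on contact and two-step manifolds, give a hypoelliptic modification for general sub-Riemannian manifolds, and study the index in the contact case. The finite part prescription, and the existence of hypoelliptic operators on Bismut's bundle, are due to them.

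There are also general index theorems for hypoelliptic operators in terms of noncommutative symbols \cite{vanErp,GK,Mohsen}, although explicit operators with nonzero index are scarce beyond contact and polycontact manifolds \cite{GH}. A hypoelliptic Chern-Gauss-Bonnet theorem is known for a class of two-step totally geodesic foliations \cite{BGVM}. Spectral convergence in the limit that we consider has been studied for Laplacians on functions, and on forms over contact manifolds \cite{HH,Rumin}.

In this paper, we prove three results which, to our knowledge, are new: a classification of tropical square roots, an index and spectral convergence theorem valid in any step and corank, and a tropical limit that preserves the index of the ordinary Dirac operator. In \S\ref{sec:geom}, we set up conventions and deform the operator of \cite{AFH} to the Heisenberg group. In \S\ref{sec:spin}, we construct curved tropical Dirac operators and derive their Lichnerowicz identity. We do this both on Bismut's bundle and on the ordinary spinor bundle, graded by the chirality of the collapsed directions.

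In \S\ref{sec:class}, we show that every first order operator whose square is a horizontal Laplacian of a bracket generating distribution acts on Bismut's bundle, and we determine all such operators. In \S\ref{sec:index}, we prove that the spectrum and the index pass to the tropical limit. This gives the index formulas \eqref{indfull} and \eqref{indchiral}.

\section{Filtered and Tropical Geometry}
\label{sec:geom}

In this section, we describe the limit and specify what we mean by a square root. Let $(M,g)$ be a Riemannian manifold with an orthogonal splitting $TM=\cH\oplus\cV$ into subbundles of ranks $p$ and $q$. We use local orthonormal frames $X_i$ of $\cH$ and $Z_a$ of $\cV$, with dual coframe $e^i,e^a$. Capital indices run over both sets and repeated indices are summed. We identify $\cV^*$ with the covectors that vanish on $\cH$, and call them \textit{null}. The subtropical metric and the limit of its inverse are
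\begin{equation}
g_\hbar=g_{\cH}+\hbar^{-2}g_{\cV},\qquad h=\lim_{\hbar\to0}g_\hbar^{-1}=X_i\otimes X_i .
\end{equation}
The Laplace-Beltrami operator tends to the tropical Laplacian $\Delta=X_iX_i+(\operatorname{div}X_i)X_i$.

Let $p+k(x)$ be the dimension of the space spanned at $x$ by the $X_i$ and their iterated brackets. Foliations have $k=0$. The distribution $\cH$ is \textit{bracket generating} if $k=q$ everywhere, and \textit{two-step} if the $X_i$ and $[X_i,X_j]$ already span $TM$. In general, the number of brackets needed may vary from point to point.

For a section $u$ of a Hermitian bundle with connection over a closed manifold, we write $\|u\|$ for the $L^2$ norm, $\|u\|_s$ for the norm of the Sobolev space $H^s$, and $\|u\|_{\cH}^2=\|u\|^2+\|\nabla_{\cH}u\|^2$. We use H\"ormander's estimate \cite{Hormander,Kohn}, applied to each component: if $\cH$ is bracket generating, there are $0<\delta\le1$ and $C$ such that
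\begin{equation}
\label{hor}
\|u\|_\delta\le C\|u\|_{\cH}\qquad\text{for all smooth }u .
\end{equation}

A \textit{tropical Dirac operator} is a first order differential operator $D$ on a complex vector bundle $W$ whose symbol, defined by $\gamma(df)=[D,f]$, satisfies
\begin{equation}
\{\gamma(\alpha),\gamma(\alpha')\}=2h(\alpha,\alpha').
\end{equation}
We write $\gamma^A=\gamma(e^A)$. Equivalently, in a local trivialization
\begin{equation}
\label{square}
D^2=X_iX_i+B^iX_i+B^aZ_a+B^0,
\end{equation}
with smooth matrix coefficients. We call $D$ \textit{strict} if $B^a=0$, a condition that is independent of the frame and the trivialization. The square of a strict operator is a tropical Laplacian coupled to a connection and a potential. The operators of \cite{AFH} are strict. On a closed manifold, we call $D$ \textit{coercive} if, for some Hermitian metric on $W$ and some constants $c_0,C>0$,
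\begin{equation}
\label{coercive}
-\re\langle D^2u,u\rangle\ge c_0\|u\|_{\cH}^2-C\|u\|^2\qquad\text{for all smooth }u.
\end{equation}
Strict operators are coercive, by an integration by parts and the Cauchy-Schwarz inequality.

As a first example, we take $\mathbb R^3$ with coordinates $(r,\theta,\tau)$ and
\begin{equation}
X_1=\partial_\theta-\tfrac{\kappa}{2}\tau\partial_r,\qquad X_2=\partial_\tau+\tfrac{\kappa}{2}\theta\partial_r,\qquad [X_1,X_2]=\kappa\partial_r .
\end{equation}
In terms of Pauli matrices, let $P=\sigma_3X_1+\sigma_1X_2$ and $J=\sigma_3\sigma_1$. Then $P^2=\Delta+\kappa J\partial_r$, so $P$ is not strict for $\kappa\neq0$. Since $\{P,J\}=0$, we have
\begin{equation}
\label{heis}
D=\begin{pmatrix}P&J\partial_r\\-\kappa&P\end{pmatrix},\qquad
D^2=\begin{pmatrix}\Delta&0\\-2\kappa P&\Delta\end{pmatrix}.
\end{equation}
At $\kappa=0$, this is the $4\times4$ operator of \cite{AFH} with the second and third basis vectors exchanged. For $\kappa\neq0$, the nilpotent generator combines with the new constant entry to cancel the transverse derivative, by the same algebra as in L\'evy-Leblond's square root of the Schr\"odinger operator \cite{LL}. The matrix $Y=\kappa(\theta\sigma_3+\tau\sigma_1)$ satisfies $[\Delta,Y]=2\kappa P$, and hence
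\begin{equation}
\label{exact}
(U^{-1}DU)^2=\Delta\,I_4,\qquad U=\begin{pmatrix}1&0\\Y&1\end{pmatrix}.
\end{equation}
The Heisenberg sub-Laplacian therefore has an exact square root with four components.

\section{Curved Tropical Spin Geometry}
\label{sec:spin}

We now pass to a general manifold. Let $W$ be a Hermitian Clifford module for $g$, so that $c(\alpha)$ is Hermitian and $c(\alpha)^2=|\alpha|^2$. We need an orthogonal grading of $W$ by an integer $N$, the \textit{Grassmann degree}, such that
\begin{equation}
c(e^i)=\gamma^i,\qquad c(e^a)=\gamma^a+b_a,\qquad b_a=(\gamma^a)^\dagger,
\end{equation}
where $\gamma^i$ has degree $0$ and $\gamma^a$ has degree $1$. We use two such gradings.

In the \textit{full} representation, which is Bismut's, $W=S\otimes\Lambda\cV^*$ for a Hermitian Clifford module $(S,c_S)$ of $\cH$. Here $N$ is the form degree, $\gamma^i=c_S(e^i)\otimes(-1)^N$, $\gamma^a=e^a\wedge$, and $b_a$ is contraction with $Z_a$.

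In the \textit{chiral} representation, $\cV$ is oriented and of even rank, and $W$ is any Hermitian Clifford module of $M$, for instance a twisted spinor bundle. The Clifford volume element of $\cV$ commutes with $c(e^i)$ and anticommutes with $c(e^a)$. We assign the degrees $0$ and $1$ to its two eigenbundles. In this case $\gamma^a\gamma^b=0$.

The Clifford action for $g_\hbar$ is generated by $c(e^i)$ and $\hbar c(e^a)$. Conjugating it by $\hbar^{-N}$ gives
\begin{equation}
\label{chbar}
c_\hbar^i=\gamma^i,\qquad c_\hbar^a=\gamma^a+\hbar^2b_a,
\end{equation}
which has a limit as $\hbar\to0$. Separating the Clifford relations by degree, we find
\begin{equation}
\label{alg}
\{\gamma^A,\gamma^B\}=2h^{AB},\qquad\{\gamma^i,b_a\}=\{b_a,b_c\}=0,\qquad\{\gamma^a,b_c\}=\delta^a_c+\Sigma^{ac},
\end{equation}
with $\Sigma^{ac}=-\Sigma^{ca}$. Taking adjoints shows that each $\Sigma^{ac}$ is anti-Hermitian. It has degree $0$, commutes with the $\gamma^i$, and vanishes in the full representation.

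We fix a metric connection $\nabla$ on $TM$ that preserves $\cH$ and $\cV$, with torsion $T$. We lift it to a unitary connection on $W$ for which $c$ and $N$ are parallel. In the full representation we take a tensor product connection, and in the chiral one any unitary Clifford connection will do. Its curvature $F_{AB}$ contains both the Riemann and the Yang-Mills curvature. For $0<\lambda\le1$, we define
\begin{equation}
\label{Dlambda}
D^{(\lambda)}=\gamma^A\nabla_A+\lambda m,\qquad m=\Theta^cb_c,\qquad\Theta^C=\tfrac12T^C_{AB}\gamma^A\gamma^B .
\end{equation}
The cubic term is analogous to Kostant's \cite{Kostant}, and for $\lambda=1$ it generalizes the entry $-\kappa$ of \eqref{heis}.

To compute the square, we use $\nabla^2_{A,B}-\nabla^2_{B,A}=F_{AB}-T^C_{AB}\nabla_C$, which gives
\begin{equation}
\label{naive}
(\gamma^A\nabla_A)^2=\nabla^2_{i,i}-\Theta^C\nabla_C+\tfrac12\gamma^A\gamma^BF_{AB}.
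\end{equation}
From \eqref{alg}, we have $[\gamma^a,\Theta^c]=0$ and $[\gamma^i,\Theta^c]=2T^c_{iB}\gamma^B$. Therefore $\{\gamma^a,m\}=\Theta^a+\Theta^c\Sigma^{ac}$ and $\{\gamma^i,m\}=2T^c_{iB}\gamma^Bb_c$. We obtain the curved tropical Lichnerowicz identity
\begin{equation}
\label{lich}
\begin{aligned}
(D^{(\lambda)})^2={}&\nabla^2_{i,i}+\big(2\lambda T^c_{iB}\gamma^Bb_c-\Theta^i\big)\nabla_i+\big((\lambda-1)\Theta^a+\lambda\Theta^c\Sigma^{ac}\big)\nabla_a\\
&+\tfrac12\gamma^A\gamma^BF_{AB}+\lambda\gamma^A(\nabla_Am)+\lambda^2m^2 .
\end{aligned}
\end{equation}
In particular, \textit{in the full representation, $D^{(1)}$ is strict for every distribution $\cH$.}

We next relate \eqref{Dlambda} to the Riemannian Dirac operator $\hat D_\hbar$ of $g_\hbar$. The connection $\nabla$ is metric for every $g_\hbar$. In a $g_\hbar$-orthonormal frame, the Levi-Civita connection is thus $\nabla+K$, where $K_{ABC}$ is skew in $B,C$ and $T^C_{AB}=K_{BAC}-K_{ABC}$. Its lift to $W$ is $\nabla_A-\frac14K_{ABC}c^Bc^C$. Contracting with $c^A$, conjugating by $\hbar^{-N}$ and returning to the frame $X_i,Z_a$ gives
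\begin{equation}
\hat D_\hbar=c_\hbar^A\nabla_A+\tfrac18T^C_{AB}(g_\hbar)_{CE}\,c_\hbar^{[A}c_\hbar^Bc_\hbar^{E]}-\tfrac12T^A_{AB}c_\hbar^B .
\end{equation}
By \eqref{chbar}, this is a Laurent polynomial in $\hbar^2$. A monomial of order $\hbar^0$ contains one factor of $b$ if it comes from the cubic term with $E$ vertical, and none otherwise. The only such monomials of negative degree are $\frac18T^c_{ij}\gamma^i\gamma^jb_c$. It follows that
\begin{equation}
\label{finite}
\hat D_\hbar-\frac{1}{4\hbar^2}\Theta^c\gamma^c=D^{(1/4)}+\Phi_{\rm LC}+\hbar^2\big(b_a\nabla_a+\Psi_\hbar\big),
\end{equation}
where $\Phi_{\rm LC}$ is an endomorphism with no component of negative degree and $\Psi_\hbar$ is an endomorphism polynomial in $\hbar^2$. Following the prescription of \cite{SFV}, we discard the pole and call $D^{(1/4)}+\Phi_{\rm LC}$ the \textit{tropical limit} of $\hat D_\hbar$.

It remains to decide when these operators are coercive. Let $M$ be closed and let $D=D^{(\lambda)}+\Phi$, where the endomorphism $\Phi$ has no component of negative degree. We set $\Theta_0^a=\frac12T^a_{ij}\gamma^i\gamma^j$ and $D_{\cH}=\gamma^i\nabla_i$. As in \eqref{naive}, $D_{\cH}^2$ equals $\nabla^2_{i,i}-\Theta_0^a\nabla_a$ up to horizontal terms of order at most one, and $D_{\cH}^*+D_{\cH}$ has order zero. We can thus rewrite \eqref{lich} as
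\begin{equation}
\label{split}
-D^2=\lambda\nabla_{\cH}^*\nabla_{\cH}+(1-\lambda)D_{\cH}^*D_{\cH}-\lambda\Theta_0^c\Sigma^{ac}\nabla_a+Q^a\nabla_a+R,
\end{equation}
where $R$ is a horizontal operator of order at most one and
\begin{equation}
Q^a=(1-\lambda)(\Theta^a-\Theta_0^a)-\lambda(\Theta^c-\Theta_0^c)\Sigma^{ac}-\{\gamma^a,\Phi\}
\end{equation}
has only components of positive degree.

We pair \eqref{split} with $u$ and take the real part. The second term is nonnegative, and $R$ contributes at most $C\|u\|_{\cH}\|u\|$ in absolute value. The coefficient $\Theta_0^c\Sigma^{ac}$ is a sum of products of two commuting anti-Hermitian matrices, so it is Hermitian. The third term is then anti-Hermitian up to order zero and contributes only $O(\|u\|^2)$. This is the reason that the chiral representation can be used, even though it does not cancel the transverse derivatives. We conclude that $D$ is coercive whenever $Q^a=0$.

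If $\cH$ is two-step, we can also control $Q^a$. Using a partition of unity, we write each $Z_a$ as a combination of the $X_i$ and $[X_i,X_j]$. One integration by parts then gives $|\langle Q^a\nabla_au,u\rangle|\le C\|u\|_{\cH}^2$, and similarly for each homogeneous component of $Q^a$. We now replace the pointwise norm $|u|$ by $|\eta^Nu|$, with $0<\eta\le1$. This amounts to multiplying each term of degree $j$ in \eqref{split} by $\eta^j$. The first three terms are unchanged, $R$ keeps its form, and the bound on the fourth term becomes $C\eta\|u\|_{\cH}^2$ with $C$ independent of $\eta$. Choosing $C\eta<\lambda/2$ gives \eqref{coercive}.

Finally, suppose that $\cV$ is totally geodesic, meaning that $(\mathcal L_Xg)(Z,Z)=0$ for horizontal $X$ and vertical $Z$, as for a Kaluza-Klein metric. We may then choose $\nabla_XZ$ to be the vertical part of $[X,Z]$, so that $T^c_{ia}=0$. In the chiral representation this gives $\Theta^c=\Theta^c_0$. The degree $0$ part of $\Phi_{\rm LC}$ is now an odd polynomial in the $\gamma^i$, and $W$ has no endomorphisms of degree $2$, so $\{\gamma^a,\Phi_{\rm LC}\}=0$. Hence $Q^a=0$.

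To summarize, \textit{the tropical limit of $\hat D_\hbar$ is coercive in both representations if $\cH$ is two-step. In the chiral representation, it is also coercive for any $\cH$ if $\cV$ is totally geodesic.}

\section{Classification of Tropical Dirac Operators}
\label{sec:class}

In this section, we start from an arbitrary strict operator $D$ on an arbitrary bundle $W$ and recover the full representation. We work in a chart with a trivialization, and set $\cD_i=X_i+\frac12B^i$ and $\gamma^\mu=\gamma(dx^\mu)$. By \eqref{square}, $D^2-\cD_i\cD_i$ has order zero, so that
\begin{equation}
\{D,\gamma^\mu\}=[D^2,x^\mu]=2X_i^\mu\cD_i+X_i(X_i^\mu).
\end{equation}
We insert this into the Jacobi identity
\begin{equation}
[\{D,\gamma^\mu\},\gamma^\nu]+[\{D,\gamma^\nu\},\gamma^\mu]=[D,\{\gamma^\mu,\gamma^\nu\}]=2\gamma^\rho\partial_\rho(X_i^\mu X_i^\nu)
\end{equation}
and contract with $e^j_\mu\xi_\nu$, where $\xi$ is a null 1-form. The result is $\xi_\nu[\cD_j,\gamma^\nu]=\gamma^\rho\xi_\nu\partial_\rho X_j^\nu$, or
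\begin{equation}
\label{lie}
[\cD_j,\gamma(\xi)]=\gamma(\mathcal L_{X_j}\xi).
\end{equation}

We call a smooth matrix $\beta_v$ a \textit{conjugate} of a vector field $v$ if $\{\gamma(\alpha),\beta_v\}=\alpha(v)$ for every 1-form $\alpha$. The field $X_i$ has the conjugate $\frac12\gamma^i$. We claim that if $v$ has a conjugate, then so does $w=[X_j,v]$. Let $\beta'=[\cD_j,\beta_v]$. Commuting $\cD_j$ with $\{\gamma(\xi),\beta_v\}=\xi(v)$ and using \eqref{lie} gives, for null $\xi$,
\begin{equation}
\label{step}
\{\gamma(\xi),\beta'\}=X_j(\xi(v))-(\mathcal L_{X_j}\xi)(v)=\xi(w).
\end{equation}
To correct the anticommutators with the $\gamma^i$, we use the maps $\pi_i(\beta)=\frac12(\beta-\gamma^i\beta\gamma^i)$, with no sum over $i$. They commute with each other, and $\pi_i(\beta)$ anticommutes with $\gamma^i$. They preserve \eqref{step}, because $\gamma(\xi)$ anticommutes with $\gamma^i$. Hence $\beta_w=\pi_1\cdots\pi_p(\beta')+\frac12e^i(w)\gamma^i$ is a conjugate of $w$. By induction, every iterated bracket of the $X_i$ has a conjugate.

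We now fix a point $x$ and write $k=k(x)$. We choose iterated brackets $v_1,\dots,v_k$ that are independent modulo $\cH_x$, and null covectors $\xi^1,\dots,\xi^k$ dual to them. Let $W_j\subset W_x$ be the common kernel of $\gamma(\xi^1),\dots,\gamma(\xi^j)$, with $W_0=W_x$. Both $\gamma(\xi^{j+1})$ and $\beta_{v_{j+1}}$ preserve $W_j$. Their anticommutator is $1$ and $\gamma(\xi^{j+1})^2=0$, so the kernel and the image of $\gamma(\xi^{j+1})$ on $W_j$ coincide. Thus
\begin{equation}
\label{half}
W_{j+1}=\gamma(\xi^{j+1})W_j,\qquad\dim W_{j+1}=\tfrac12\dim W_j .
\end{equation}
The last space $W_k$ is a module for the nondegenerate Clifford algebra of the $\gamma^i$, so its dimension is a multiple of $2^{\lfloor p/2\rfloor}$. We have shown that, \textit{for any distribution and any point $x$, the rank of a bundle that carries a strict operator is divisible by}
\begin{equation}
2^{\lfloor p/2\rfloor+k(x)}.
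\end{equation}
In particular, the four components in \eqref{exact} cannot be reduced when $\kappa\ne0$.

Suppose now that $\cH$ is bracket generating. The product $\nu=\gamma(\xi^1)\cdots\gamma(\xi^q)$ depends on the basis of $\cV^*$ only through a nonzero factor, and by \eqref{half} it has constant rank $2^{-q}\operatorname{rank}W$. We choose a Hermitian metric on $W$ for which the $\gamma^i$ are Hermitian, by averaging locally over the finite group that they generate and patching. Then $S=(\ker\nu)^\perp$ is a Clifford module for $\cH$. Consider the bundle map
\begin{equation}
S\otimes\Lambda\cV^*\to W,\qquad s\otimes\xi^{a_1}\wedge\dots\wedge\xi^{a_j}\mapsto\gamma(\xi^{a_1})\cdots\gamma(\xi^{a_j})s .
\end{equation}
If a nonzero element were in its kernel, we could pick a nonzero coefficient $s$ of lowest degree and multiply by the complementary $\gamma(\xi^a)$. This would give $\nu s=0$, a contradiction. The map is therefore injective, and it is an isomorphism because the ranks agree. It identifies $\gamma$ with the symbol of the full representation. If $W=W^+\oplus W^-$ is $\mathbb Z_2$-graded and $D$ is odd, we take $W^\pm$ orthogonal, and $S$ inherits a grading.

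It follows that $D=D^{(1)}+\Phi$ for an endomorphism $\Phi$. By \eqref{lich}, the transverse part of its square is $\{\gamma^a,\Phi\}\nabla_a$. We arrive at the classification: \textit{for a bracket generating distribution, the strict tropical Dirac operators are, up to isomorphism, exactly}
\begin{equation}
\label{class}
D=D^{(1)}+\Phi\quad\text{on}\quad S\otimes\Lambda\cV^*,\qquad\{\gamma^a,\Phi\}=0 .
\end{equation}
The minimal rank $2^{\lfloor p/2\rfloor+q}$ is attained locally, and globally when $\cH$ is spin$^c$.

\section{Tropical Spectra and Index Theorem}
\label{sec:index}

In this section, $M$ is closed, $\cH$ is bracket generating, and $D$ is any coercive tropical Dirac operator in the full or the chiral representation. By \eqref{class}, this includes every strict operator. We compare $D$ with a family
\begin{equation}
\label{family}
D_\hbar=D+\hbar^2(b_a\nabla_a+\Psi_\hbar),\qquad L_\hbar=-D_\hbar^2,\qquad0\le\hbar\le1,
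\end{equation}
where $\Psi_\hbar$ is any endomorphism polynomial in $\hbar^2$, for example the one in \eqref{finite}. For $\hbar>0$ the symbol is \eqref{chbar}, so $D_\hbar$ is an elliptic operator of Dirac type for $g_\hbar$. Ellipticity is lost at $\hbar=0$, so we cannot appeal to the usual homotopy invariance of the index. Norms and adjoints now refer to the metric in \eqref{coercive}.

We begin with regularity, following the method of \cite{Kohn}. Let $L$ be $L_0$ or its formal adjoint, plus any complex constant. Locally, $L$ is $-X_iX_i$ plus a first order operator, and $\re\langle(L+\mu)v,v\rangle\ge c_0\|v\|_{\cH}^2$ for large $\mu$. Suppose that in some chart $Lu$ is smooth and $u\in H^\sigma_{\rm loc}$. For a cutoff function $\varphi$, the scalar smoothing operators
\begin{equation}
\Lambda_s=\varphi\,(1-\partial^2)^{\sigma/2}e^{s\partial^2}\varphi,\qquad0<s\le1,
\end{equation}
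form a bounded family of pseudodifferential operators of order $\sigma$. Their commutators with first order matrix differential operators are bounded of the same order. Since $[X^2,\Lambda_s]=2X[X,\Lambda_s]-[X,[X,\Lambda_s]]$, we have $[L,\Lambda_s]=X_iA_i+A_0$, with $A_i$ and $A_0$ compactly supported and bounded of order $\sigma$. For $v=\Lambda_su$, an integration by parts gives
\begin{equation}
c_0\|v\|_{\cH}^2\le\re\big\langle\Lambda_s(L+\mu)u+X_iA_iu+A_0u,\;v\big\rangle\le C\|v\|_{\cH},
\end{equation}
with $C$ independent of $s$. By \eqref{hor}, $\Lambda_su$ stays bounded in $H^\delta$ as $s\to0$, so $u\in H^{\sigma+\delta}_{\rm loc}$. Iterating, $u$ is smooth. Thus $L$ is hypoelliptic. So is $D-z$ for every $z\in\mathbb C$, because $(D+z)(D-z)=-(L_0+z^2)$.

Next, we need an estimate that is uniform in $\hbar$. By \eqref{alg}, $(b_a\nabla_a)^2$ has order one, and $\{D,b_a\nabla_a\}$ has the same second order part as $\nabla_a\nabla_a$. Therefore
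\begin{equation}
\label{Lh}
L_\hbar=L_0+\hbar^2\nabla_{\cV}^*\nabla_{\cV}+\hbar^2P_\hbar,
\end{equation}
with $P_\hbar$ of first order and polynomial in $\hbar^2$. The last term contributes at most $C\hbar^2(\|u\|_{\cH}+\|\nabla_{\cV}u\|)\|u\|$ to $|\langle L_\hbar u,u\rangle|$. It is absorbed by the first two terms at the cost of a multiple of $\|u\|^2$. Together with \eqref{hor}, this gives constants $\mu,c_1>0$, independent of $\hbar$, such that
\begin{equation}
\label{uniform}
\re\langle(L_\hbar+\mu)u,u\rangle\ge c_1\|u\|_\delta^2,\qquad\text{hence}\qquad c_1\|u\|_\delta\le\|(L_\hbar+\mu)u\|_{-\delta}.
\end{equation}
The same holds for the formal adjoint.

The space $(L_\hbar+\mu)C^\infty$ is dense in $H^{-\delta}$. Indeed, an element of $H^\delta$ that annihilates it solves $(L_\hbar^*+\mu)v=0$, so it is smooth and vanishes by \eqref{uniform}. The inverses therefore extend to uniformly bounded operators $G_\hbar:H^{-\delta}\to H^\delta$. They preserve smooth sections by regularity, and they are compact on $L^2$. For smooth $f$, \eqref{Lh} gives
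\begin{equation}
G_\hbar f-G_0f=-G_\hbar(L_\hbar-L_0)G_0f=O(\hbar^2)\quad\text{in }H^\delta.
\end{equation}
A bounded family of operators that converges on a dense set converges uniformly on compact sets. The unit ball of $L^2$ is compact in $H^{-\delta}$, and hence
\begin{equation}
\label{norm}
\lim_{\hbar\to0}\|G_\hbar-G_0\|_{L^2\to L^2}=0 .
\end{equation}

We now return to the first order operators. Each closed operator $L_\hbar=G_\hbar^{-1}-\mu$ has compact resolvent. Choose $\rho>0$ such that $L_0$ has no eigenvalue of modulus $\rho^2$. By \eqref{norm} and the identity $(L_\hbar-\zeta)^{-1}=G_\hbar(1-(\zeta+\mu)G_\hbar)^{-1}$, the Riesz projections
\begin{equation}
\Pi_\hbar=\frac{1}{2\pi i}\oint_{|\zeta|=\rho^2}(\zeta-L_\hbar)^{-1}d\zeta
\end{equation}
exist for small $\hbar$ and converge in norm to $\Pi_0$. Their ranges are finite sums of generalized eigenspaces, so they are finite dimensional and consist of smooth sections. On smooth sections, $D_\hbar$ commutes with the resolvent and hence with $\Pi_\hbar$. It therefore preserves the decomposition
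\begin{equation}
\label{decomp}
C^\infty(M,W)=\operatorname{im}\Pi_\hbar\oplus(\ker\Pi_\hbar\cap C^\infty).
\end{equation}
For $|z|<\rho$, the operator $L_\hbar+z^2$ is bijective on the second summand, and so are its commuting factors $D_\hbar\pm z$. Thus $D_\hbar-z$ has finite dimensional kernel and cokernel on smooth sections. The eigenvalues of $D_\hbar$ in the disc $|z|<\rho$ are those of its restriction to $\operatorname{im}\Pi_\hbar$.

Let $u_j$ be an orthonormal basis of $\operatorname{im}\Pi_0$. For small $\hbar$, the sections $\Pi_\hbar u_j$ form a basis of $\operatorname{im}\Pi_\hbar$. Since the $u_l$ are smooth,
\begin{equation}
\langle\Pi_\hbar u_j,u_l\rangle\to\delta_{jl},\qquad\langle D_\hbar\Pi_\hbar u_j,u_l\rangle=\langle\Pi_\hbar u_j,D_\hbar^*u_l\rangle\to\langle Du_j,u_l\rangle .
\end{equation}
The matrix of $D_\hbar$ in this basis thus tends to that of $D$. We have proved that \textit{$D$ is hypoelliptic and has discrete spectrum of finite multiplicity on smooth sections. In every disc $|z|<\rho$ whose boundary avoids this spectrum, the eigenvalues of $D_\hbar$ converge to those of $D$ with their algebraic multiplicities.}

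Suppose now that $W=W^+\oplus W^-$ is a $\mathbb Z_2$-graded Clifford module, with grading operator $\Gamma$ commuting with $N$, and that the family \eqref{family} is odd. We write $\ind D_\hbar$ for the dimension of the kernel minus that of the cokernel of $D_\hbar^+:C^\infty(W^+)\to C^\infty(W^-)$. The projection $\Pi_\hbar$ commutes with $\Gamma$, and $D_\hbar$ is bijective on the second summand of \eqref{decomp}. Therefore $\ind D_\hbar=\operatorname{tr}(\Gamma\Pi_\hbar)$. Projections that are close in norm have equal rank, so this integer is constant for small $\hbar\ge0$. For $\hbar>0$ it is constant by ellipticity. Thus
\begin{equation}
\label{same}
\ind D=\ind D_\hbar\qquad(0<\hbar\le1).
\end{equation}

We evaluate the right side with the Atiyah-Singer theorem \cite{AS}, in the form given in \cite[\S4.1]{BGV}. On a closed oriented manifold of even dimension, a Dirac type operator on a graded Clifford module $W$ has index $\int_M\hat A(TM)\operatorname{ch}(W/\mathbb S)$. Here $\operatorname{ch}(W/\mathbb S)$ is the relative Chern character, which equals $\operatorname{ch}(E)$ when $W=\mathbb S(TM)\otimes E$.

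Consider first the full representation, with $p$ and $q$ even, $\cH$ spin and $\cV$ oriented. Then $S=\mathbb S(\cH)\otimes E$ for a graded bundle $E$. Locally $\Lambda\cV^*\otimes\mathbb C=\mathbb S(\cV)\otimes\mathbb S(\cV)^*$. As in the Chern-Gauss-Bonnet theorem, the second factor contributes $e(\cV)/\hat A(\cV)$ to the relative Chern character, where $e$ is the Euler class. Since $\hat A(TM)=\hat A(\cH)\hat A(\cV)$, we find that \textit{every odd coercive operator in the full representation, and in particular every odd strict operator, has}
\begin{equation}
\label{indfull}
\ind D=\int_M\hat A(\cH)\operatorname{ch}(E)\,e(\cV).
\end{equation}
This holds for bracket generating distributions of any step. For two-step distributions, it also covers the finite part \eqref{finite}.

The Euler class makes \eqref{indfull} vanish as soon as $\cV$ has a nowhere vanishing section. In the chiral representation the bundle $W$ is unchanged, and no such factor appears. Combining \eqref{same} with \S\ref{sec:spin}, we obtain our last result. \textit{Let $M$ be a closed oriented manifold of even dimension with a graded Hermitian Clifford module $W$. Let $\cH$ be bracket generating, with $\cV$ oriented and of even rank. If $\cH$ is two-step, or if $\cV$ is totally geodesic, then the chiral tropical limit $D$ of the Dirac operator of $W$ is hypoelliptic and}
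\begin{equation}
\label{indchiral}
\ind D=\int_M\hat A(TM)\operatorname{ch}(W/\mathbb S).
\end{equation}

The index \eqref{same} vanishes unless $p$ and $q$ are both even. If $\dim M$ is odd, every elliptic differential operator has index zero \cite{AS}. If $p$ is odd, we may pass to a double cover and assume that $\cH$ is oriented. Then $(-1)^N\gamma^1\cdots\gamma^p$ is odd, invertible and commutes with \eqref{chbar}, so $D_\hbar^+$ and $D_\hbar^-$ have the same index. The sum of these indices is the index of a Laplace type operator, which is zero.

As an example, take $\mathbb{CP}^3$ with its holomorphic contact distribution. It is two-step, with $p=4$ and $\cV\cong\mathcal O(2)$. If $x$ is the hyperplane class, the Chern class of $\cH$ is $(1+x)^4/(1+2x)=1+2x+2x^2$. Hence $\cH$ is spin, $p_1(\cH)=0$ and $e(\cV)=2x$. For $E=\mathcal O(l)$, the strict operator $D^{(1)}$ has $16$ components and index $l^2$. The chiral limit on $\Lambda^{0,*}\otimes\mathcal O(l)$ has $8$ components and index $(l+1)(l+2)(l+3)/6$.

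For examples of higher step, we take $S=\Lambda\cH^*\otimes\mathbb C$. Then $D_\hbar$ has the de Rham symbol, and \eqref{same} gives $\ind D^{(1)}=\chi(M)$. On the manifold of complete flags in $\mathbb C^l$, the simple root spaces span a distribution of step $l-1$, and the index is $l!$.

\section{Conclusions and Outlook}

We have shown that the nilpotent generators found in \cite{AFH} are forced once the surviving directions fail to be integrable. Each direction generated by brackets doubles the minimal size of a strict square root of the tropical Laplacian. For bracket generating distributions, all such roots are given by \eqref{class}, and their index by \eqref{same} and \eqref{indfull}. The chiral representation gives up strictness but keeps coercivity, which is enough to carry the ordinary Dirac index into the tropical limit.

Our results have some limits. A nonzero nilpotent symbol is not normal, so these operators are neither self-adjoint nor skew-adjoint for a positive inner product. We have made no claim about the location of their eigenvalues in the complex plane. The convergence theorem concerns the family \eqref{family}, in which the pole in \eqref{finite} has been subtracted, and it does not describe the spectrum of the unsubtracted operator.

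It remains open whether \eqref{indchiral} can be realized for a general distribution of step three or more, where our bound on $Q^a\nabla_a$ fails. It would also be useful to derive the two index densities from a worldline path integral. Finally, since \eqref{same} vanishes in odd corank, the contact invariants sought in \cite{AFH} cannot come from the index of these operators. Their spectra are now known to be discrete, which makes eta invariants and determinants natural candidates.

\end{document}
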